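\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\UHS}{\mathbb{U}^{\mathrm{HS}}}
\newcommand{\ULR}{\mathbb{U}^{\mathrm{LR}}}
\newcommand{\sbullet}{{\hspace{.1em}\scriptstyle\bullet\hspace{.1em}}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ider}{IDer}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Exp}{Exp}

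\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{nota}[thm]{Remark}
\newcommand{\numero}{\medskip\refstepcounter{thm}\noindent{\bf \thethm\ }}

\title{When do Hasse--Schmidt modules and\\ integrable connections coincide?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Narv\'aez Macarro showed that Hasse--Schmidt modules over a commutative $k$-algebra $A$ are the same as integrable connections when $\QQ\subset k$. We prove that the two enveloping algebras always agree up to torsion, and that they are isomorphic as soon as $\Der_k(A)$ is a $\QQ$-vector space. This condition is also necessary if $A$ is noetherian and its local rings at associated primes contain fields. Two examples show that neither assumption can be dropped. For reduced $A$ of characteristic $p$, Hasse--Schmidt modules coincide with integrable connections of zero $p$-curvature if and only if no non-zero derivation is $p$-integrable.
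\bigskip

\noindent Keywords: Hasse--Schmidt derivation, HS-structure, integrable connection, enveloping algebra, $p$-curvature.

\noindent {\sc MSC: 14F10, 13N10, 13N15.}
\end{abstract}

\section*{Introduction}

Let $A$ be a commutative algebra over a commutative ring $k$. An {\em integrable connection} on an $A$-module is an action of the Lie--Rinehart algebra $\Der_k(A)$, or equivalently a module structure over its enveloping algebra $\ULR$ \cite{Ri}. A {\em Hasse--Schmidt module} (HS-module) carries instead an action of all the multivariate Hasse--Schmidt derivations $D=\sum D_\alpha\bfs^\alpha$ of $A$ over $k$. This action must respect products and substitutions of the variables, and obey a Leibniz rule. HS-modules are the modules over a second enveloping algebra $\UHS$ \cite{N2}.

Letting only the HS-derivations $\Id+\delta t$ act gives an integrable connection. Hence there is a map of filtered algebras
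$$\kappa:\ULR\longrightarrow\UHS .$$
The main theorem of Narv\'aez Macarro's paper \cite[Theorem 2.2.7]{N4} says that $\kappa$ is an isomorphism if $\QQ\subset k$, however singular $A$ may be. For smooth algebras $\UHS$ is the ring of differential operators \cite{N2}, so in that case the failure of this theorem outside characteristic $0$ is classical. Here we study $\kappa$ with no hypothesis on $k$ and no smoothness hypothesis on $A$.

Write $\Ider_k(A;n)$ for the module of {\em $n$-integrable} derivations, that is, first components of HS-derivations of length $n$. Our results are the following.

\begin{itemize}
\item[(I)] For all $k$ and $A$, the map $\kappa\otimes\QQ$ is an isomorphism. The map $\kappa$ is surjective if $\Ider_k(A;p)$ is $p$-divisible for each prime $p$, and it is a filtered isomorphism if $\Der_k(A)$ is a $\QQ$-vector space (Corollary \ref{cor:gen} and Theorem \ref{thm:suff}).

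\item[(II)] Suppose that $A$ is noetherian and that $A_\fp$ contains a field for each associated prime $\fp$. The second condition holds if $A$ is reduced, or is torsion-free over $\ZZ$, or contains a field. Then {\em $\kappa$ is an isomorphism if and only if $\Der_k(A)$ is a $\QQ$-vector space} (Theorem \ref{thm:main}).

\item[(III)] Suppose that $A$ is noetherian, and either reduced or torsion-free. Then HS-module structures are determined by their connections if and only if $\Ider_k(A;p)$ is $p$-divisible for each prime $p$ (Theorem \ref{thm:recovery}). For any reduced $A$ of characteristic $p$, this happens if and only if $\Ider_k(A;p)=0$. In that case HS-modules are exactly the integrable connections of zero $p$-curvature (Corollary \ref{cor:charp}).

\item[(IV)] Both hypotheses in (II) are needed. The map $\kappa$ is bijective for a rank one valuation ring $A$ of mixed characteristic with $\Der_k(A)\simeq A$ (Theorem \ref{thm:val}). It is also bijective for a finitely generated $\ZZ/4$-algebra $A$ with $\Der_k(A)\neq0$ (Theorem \ref{thm:four}).
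\end{itemize}

Thus the natural guess that (II) holds for all rings is false. We do not obtain a criterion that also covers the rings in (IV).

The necessity in (II) cannot be detected on $A$, nor on any torsion-free module. Indeed, there is a discrete valuation ring over which every connection underlies a HS-module structure, uniquely so on torsion-free modules, although $\kappa$ is not surjective (Remark \ref{rem:dvr}). We detect it on certain $p$-torsion HS-modules, whose elements are functions of HS-derivations. The functions we need come from a $p$-adic estimate for the coefficients of nilpotent truncated power series.

For (I) we use the logarithmic derivative, following \cite{N3,N4}, together with a factorization of HS-derivations. The latter is a variant of the decomposition theorem of Narv\'aez Macarro and Tirado Hern\'andez \cite[Theorem 3.2]{NT}, and it extends a result of Tirado Hern\'andez \cite{Ti}. It gives generators of $\UHS$ for every $A/k$; generators of $\gr\UHS$ were found in \cite[Proposition 3.4.4]{N2} when all derivations are integrable.
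\medskip

The paper is divided as follows. Section 1 fixes the notation and proves the factorization. In Section 2 we first prove (I) and its analogue in characteristic $p$. We then construct the torsion HS-modules, deduce (II) and (III), and end with the examples in (IV).

\section{Notations and preliminaries}

\subsection{Notations}

\noindent $p$ always denotes a prime number. The words {\em torsion} and {\em divisible} refer to the underlying abelian group.
\smallskip

\noindent A {\em $k$-algebra over $A$} is an associative $k$-algebra $R$ with a $k$-algebra map $A\to R$, whose image need not be central.
\smallskip

\noindent $\Delta,\Omega$ are finite non-empty {\em co-ideals}, i.e.\ subsets of some $\N^d$ stable under decreasing coordinates. For $0\ne\alpha\in\Delta$ we put $m(\alpha)=\max\{n\mid n\alpha\in\Delta\}$.
\smallskip

\noindent $M[[\bfs]]_\Delta=\bigoplus_{\alpha\in\Delta}M\bfs^\alpha$, where the variables are central and $\bfs^\alpha=0$ for $\alpha\notin\Delta$. Additive maps are applied to series coefficientwise.
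\smallskip

\noindent $\U(R;\Delta)$ is the group of $r\in R[[\bfs]]_\Delta$ with constant term $1$, and $r^*$ is the inverse of $r$.
\smallskip

\noindent $\HS_k(A;\Delta)$ is the group of $D\in\U(\End_k(A);\Delta)$ such that $a\mapsto\sum D_\alpha(a)\bfs^\alpha$ is a ring map. We also view $D$ as a ring automorphism of $A[[\bfs]]_\Delta$ fixing the variables. If $\Delta=\{0,\dots,n\}$ we write $\HS_k(A;n)$ and call the variable $t$.
\smallskip

\noindent $L=\Der_k(A)$ and $L_n=\Ider_k(A;n)=\{E_1\mid E\in\HS_k(A;n)\}$. We call $E$ an {\em $n$-integral} of $E_1$. The $L_n$ form a decreasing chain of $A$-submodules of $L=L_1$.
\smallskip

\noindent $\chi^i=s_i\,\partial/\partial s_i$ and $\chi=\sum\chi^i$. For $r\in\U(R;\Delta)$ we put $\varepsilon^i(r)=r^*\chi^i(r)$ and $\varepsilon(r)=r^*\chi(r)=\sum\varepsilon_\alpha(r)\bfs^\alpha$.

\subsection{Substitution maps and HS-structures}

A {\em substitution map} is an $A$-algebra map $\varphi:A[[\bfs]]_\Delta\to A[[\bft]]_\Omega$ such that the $\varphi(s_i)$ have no constant term. For a left $A$-module $M$ and $f\in M[[\bfs]]_\Delta$ we put $\varphi\sbullet f=\sum\varphi(\bfs^\alpha)f_\alpha$. This operation preserves HS-derivations, since $(\varphi\sbullet D)(a)=\varphi(D(a))$ for $a\in A$.

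A substitution map with source $A[t]/(t^{n+1})$ amounts to a series $g$ without constant term such that $g^{n+1}=0$. In this case we write $g\sbullet f=\sum g^if_i$.

We call $r\in\U(R;\Delta)$ a {\em $D$-element} if $ra=D(a)r$ for all $a\in A$, hence for all $a\in A[[\bfs]]_\Delta$.

\begin{defi}[{\cite[\S3.1]{N2}}]\label{def:HS}
A {\em HS-structure} on a $k$-algebra $R$ over $A$ is a family of maps $\Psi:\HS_k(A;\Delta)\to\U(R;\Delta)$, one for each $\Delta$, such that:\footnote{Allowing infinite co-ideals gives the same notion, by passage to inverse limits.}
\begin{enumerate}
\item[(i)] they are group homomorphisms;
\item[(ii)] $\Psi(D)$ is a $D$-element;
\item[(iii)] $\Psi(\varphi\sbullet D)=\varphi\sbullet\Psi(D)$ for every substitution map $\varphi$.
\end{enumerate}
A map $\nabla:L\to R$ is {\em LR-admissible} if it is left $A$-linear, preserves brackets and satisfies $[\nabla(\delta),a]=\delta(a)$ for $a\in A$.
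\end{defi}

For an $A$-module $M$, the case $R=\End_k(M)$ defines left HS-module structures and left integrable connections on $M$. The opposite ring gives the right ones.

\numero\label{num:env}
We denote by $\Upsilon$ the universal HS-structure on $\UHS$, and by $\sigma:L\to\ULR$ the universal LR-admissible map. Each HS-structure {\em induces} a LR-admissible map through $\Psi(\Id+\delta t)=1+\nabla(\delta)t$ \cite[Proposition 2.1.7]{N4}. The map $\kappa$ is defined by requiring that $\Upsilon$ induce $\kappa\circ\sigma$. Because of the tautological HS-structure $\Psi(D)=D$, the natural map $\ULR\to\End_k(A)$ factors through $\kappa$.

\numero\label{num:eps}
For a HS-derivation $D$, the series $\varepsilon^i(D)$ and $\chi(D)D^*$ have coefficients in $L$ \cite[Proposition 3.1.2]{N3}. The Leibniz rule gives
\begin{equation}\label{eq:cocycle}
\varepsilon^i(r'r)=r^*\varepsilon^i(r')\,r+\varepsilon^i(r).
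\end{equation}
If a HS-structure $\Psi$ induces $\nabla$, then by \cite[Proposition 2.1.9]{N4}
\begin{equation}\label{eq:compat}
\varepsilon^i(\Psi(D))=\nabla(\varepsilon^i(D)).
\end{equation}
Summing over $i$ gives the same formulas for $\varepsilon$. The equation $\chi(r)=r\,\varepsilon(r)$ expresses $|\alpha|r_\alpha$ in terms of $\varepsilon(r)$ and the lower coefficients of $r$. In the same way $\varepsilon^i(r)$ and the lower coefficients determine $\alpha_ir_\alpha$.

We extend each LR-admissible $\nabla$ by $\nabla(a)=a1_R$ to a map of Lie rings on $A\oplus L\subset\End_k(A)$. If $Y$ lies in $A$ (resp.\ in $L$), then so do the coefficients of $D^*YD$. We shall meet the identity
\begin{equation}\label{eq:ad}
\Psi(D)^*\,\nabla(Y)\,\Psi(D)=\nabla(D^*YD),\qquad Y\in A\oplus L .
\end{equation}
For $Y\in A$ it is equivalent to (ii) in Definition \ref{def:HS}.
\medskip

The first part of the next lemma comes from \cite{N1}.

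\begin{lemma}\label{lem:twist}
{\rm(1)} Let $D'=\varphi\sbullet D$. Then $\varphi^D={D'}^*\circ\varphi\circ D$ is a substitution map. If $r$ is a $D$-element, then $\varphi\sbullet r$ is a $D'$-element, and $\varphi\sbullet(rr')=(\varphi\sbullet r)(\varphi^D\sbullet r')$ for all $r'$.

{\rm(2)} Let $\mathcal E$ be a set of uni-variate HS-derivations such that every HS-derivation is a product of factors $\bfs^\alpha\sbullet E$ with $E\in\mathcal E$. Suppose that $\Psi$ satisfies {\rm(i)} and {\rm(ii)}, and that $\Psi(g\sbullet E)=g\sbullet\Psi(E)$ for $E\in\mathcal E$ whenever $g\sbullet E$ is defined. Then $\Psi$ is a HS-structure.
\end{lemma}

\begin{proof}
(1) The ring map $\varphi^D$ fixes $A$ and preserves constant terms. The operation $\varphi\sbullet(-)$ is right $R$-linear, and left semilinear with respect to $\varphi$. Hence for $a\in A$ and $z\in R$ we have
\begin{gather*}
(\varphi\sbullet r)a=\varphi\sbullet(D(a)r)=D'(a)(\varphi\sbullet r),\\
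\varphi\sbullet(r\bfs^\gamma z)=\varphi(\bfs^\gamma)(\varphi\sbullet r)z=(\varphi\sbullet r)\varphi^D(\bfs^\gamma)z .
\end{gather*}

(2) Consider the $D$ satisfying (iii) for all $\varphi$. By (1), applied in $R$ and in $\End_k(A)$, they are closed under products. They include the $\bfs^\alpha\sbullet E$, because $\varphi\sbullet(\bfs^\alpha\sbullet f)=\varphi(\bfs^\alpha)\sbullet f$.
\end{proof}

\subsection{Factorization of Hasse--Schmidt derivations}

Let $c$ be an integer divisible by all the primes $\le n$. Then $c^i/i!\in\ZZ$ for $i\le n$, and $\sum_{i\le n}(c^i/i!)\delta^it^i$ is an $n$-integral of $c\delta$ for each $\delta\in L$. Thus
\begin{equation}\label{eq:c}
cL\subset L_n .
\end{equation}

For one variable in characteristic $p$, the following proposition is a consequence of \cite[Theorems 3.14 and 4.1]{Ti}. Our proof uses the link between divided power sequences and the polynomiality of quasi-symmetric functions, as in Hazewinkel \cite{Ha}. The polynomiality argument is that of Baker and Richter \cite[\S2]{BR}; see also \cite{Ku}.

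\begin{prop}\label{prop:lead}
Let $D\in\HS_k(A;\Delta)$, and let $\alpha\neq0$ and $n\ge1$ satisfy $n\alpha\in\Delta$. If $D_\beta=0$ for $0<|\beta|<|\alpha|$, then $D_\alpha\in L_n$.
\end{prop}

\begin{proof}
Let $H$ be the free associative ring on symbols $Z_\beta$, for $\beta\in\N^d$ with $|\beta|\ge|\alpha|$. Declare $Z(\bfs)=1+\sum Z_\beta\bfs^\beta$ to be group-like. Then $H$ is a connected cocommutative $\N^d$-graded Hopf algebra, free of finite rank in each total degree. Let $Q$ be its graded dual.

Take infinitely many $d$-tuples of variables $\bfx_1,\bfx_2,\dots$. Pairing with the group-like series $Z(\bfx_1)Z(\bfx_2)\cdots$ is a ring map from $Q$ to a power series ring. It sends the basis element dual to $Z_{\beta_1}\cdots Z_{\beta_l}$ to
$$\sum_{i_1<\dots<i_l}\bfx_{i_1}^{\beta_1}\cdots\bfx_{i_l}^{\beta_l}.$$
These series have disjoint supports, so $Q\otimes F$ is a domain for each prime field $F$.

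By the theorems of Hopf--Leray and Borel \cite[\S7]{MM}, a connected commutative graded Hopf algebra of finite type over a perfect field is, as an algebra, a tensor product of algebras with one generator. Hence $Q\otimes F$ is a polynomial algebra. A connected commutative graded ring, free of finite rank in each degree and polynomial over each prime field, is a polynomial ring on homogeneous generators \cite[\S2.1]{BR}. (In both citations our degrees are to be doubled.) So $Q_+/Q_+^2$ is free, and by counting ranks any $\N^d$-homogeneous lift of a basis is a system of polynomial generators of $Q$.

We have $H_\alpha=\ZZ Z_\alpha$, and $|\alpha|$ is the least positive degree of $H$. So the element $f$ dual to $Z_\alpha$ can be taken as one of the generators. Map $Q$ to $\ZZ[t]$ by sending $f$ to $t$ and the other generators to $0$. This ring map is the pairing with a group-like series $\sum P_it^i$, where $P_i\in H_{i\alpha}$, $P_0=1$ and $P_1=Z_\alpha$.

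For $i\le n$, the element $P_i$ lies in the sub-bialgebra generated by the $Z_\beta$ with $\beta\in\Delta$. The ring $A$ is a module algebra over this sub-bialgebra through $Z_\beta\mapsto D_\beta$. Therefore $\sum_{i\le n}P_it^i$ acts on $A$ as an $n$-integral of $D_\alpha$.
\end{proof}

\begin{cor}\label{cor:factor}
Choose an $n$-integral of each element of $L_n$, for all $n$. Let $D\in\HS_k(A;\Delta)$ and $\ell\ge1$ be such that $D_\beta=0$ for $0<|\beta|<\ell$. Then $D$ is a product of factors $\bfs^\alpha\sbullet E^\alpha$, one for each $\alpha\in\Delta$ with $|\alpha|\ge\ell$. Here $E^\alpha\in\HS_k(A;m(\alpha))$ is one of the chosen integrals, and $E^\alpha_1=D_\alpha$ if $|\alpha|=\ell$.
\end{cor}

\begin{proof}
For $|\alpha|=\ell$, let $E^\alpha$ be the chosen $m(\alpha)$-integral of $D_\alpha$, which exists by Proposition \ref{prop:lead}. The product $P$ of the corresponding factors agrees with $D$ in degrees $\le\ell$. Apply descending induction on $\ell$ to $P^*D$.
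\end{proof}

\section{Main results}

\subsection{Generators of the HS-enveloping algebra}

Let $B_n\subset\UHS$ be the subring generated by $A$ and the coefficients of the $\Upsilon(E)$, for $E\in\HS_k(A;m)$ and $m\le n$. Then $B_1$ is the image of $\kappa$. The ring $\UHS$ is generated by $A$ and the coefficients of all the $\Upsilon(D)$, so Corollary \ref{cor:factor} gives $\UHS=\bigcup B_n$.

\begin{prop}\label{prop:theta}
For $n\ge2$ there is an additive map $\theta_n:L_n\to\UHS/B_{n-1}$ such that
$$\theta_n(E_1)=\Upsilon(E)_n+B_{n-1}\quad\text{for all }E\in\HS_k(A;n).$$
It satisfies $\theta_n(a\delta)=a^n\theta_n(\delta)$ for $a\in A$. It is killed by $p$ if $n$ is a power of $p$, and it vanishes if $n$ is not a prime power. The map $\kappa$ is surjective if and only if all the $\theta_n$ vanish.
\end{prop}

\begin{proof}
By truncation, $\Upsilon(E)_i\in B_{n-1}$ for $i<n$. So $E\mapsto\Upsilon(E)_n+B_{n-1}$ is a group homomorphism. If $E_1=0$, Corollary \ref{cor:factor} with $\ell=2$ involves only integrals of length $\le n/2$, and hence $\Upsilon(E)_n\in B_{n-1}$. This defines $\theta_n$. The substitution $t\mapsto at$ gives its homogeneity.

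For $0<i<n$, let $\Delta=\{\beta\in\N^2\mid\beta\le(i,n-i)\}$. All the $m(\alpha)$ are $<n$, so $\Upsilon((s_1+s_2)\sbullet E)$ has coefficients in $B_{n-1}$. Its top coefficient is $\binom ni\Upsilon(E)_n$. The greatest common divisor of these binomial coefficients is $p$ if $n$ is a power of $p$, and $1$ if $n$ is not a prime power.

Finally, $\theta_n=0$ means that $B_n=B_{n-1}$.
\end{proof}

\begin{cor}\label{cor:gen}
For each prime power $q=p^e>1$, choose $q$-integrals $E$ of a family of derivations generating the $A$-module $L_q/pL_q$. Then $\UHS$ is generated by the image of $\kappa$ and the corresponding elements $\Upsilon(E)_q$. If $L_p=pL_p$ for every prime $p$, then $\kappa$ is surjective.
\end{cor}

\begin{proof}
The first assertion follows from Proposition \ref{prop:theta} by induction. For the second, write the product of the primes $\le q$ as $pu$. By (\ref{eq:c}),
$$uL_q\subset uL_p=up^2L_p\subset pL_q .$$
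As $u$ is prime to $p$, we get $L_q/pL_q=0$.
\end{proof}

\subsection{The comparison up to torsion}

We extend \cite[Theorem 2.2.5]{N4} by dividing by integers only in the target. The definition of $\Psi$ and the use of a differential equation are taken from there. The treatment of substitution maps is different.

\begin{prop}\label{prop:rational}
Let $R$ be a $k$-algebra over $A$ which is a $\QQ$-algebra. Then each LR-admissible map $\nabla:L\to R$ is induced by exactly one HS-structure.
\end{prop}

\begin{proof}
By (\ref{eq:compat}), $\Psi(D)$ has to be the unique $r\in\U(R;\Delta)$ with $\varepsilon(r)=\nabla(\varepsilon(D))$. Take this as the definition; then $\Psi(\Id+\delta t)=1+\nabla(\delta)t$.

Both sides of (\ref{eq:ad}) have constant term $\nabla(Y)$ and solve
$$\chi(X)=[X,\nabla(\varepsilon(D))],$$
so they are equal. This gives (ii). Together with (\ref{eq:cocycle}), it also gives $\varepsilon(\Psi(D')\Psi(D))=\nabla(\varepsilon(D'D))$, which is (i).

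Let $E\in\HS_k(A;n)$, let $g^{n+1}=0$, and put $D=g\sbullet E$. Let $r$ be an $E$-element with coefficients in any $k$-algebra over $A$. We have
$$\chi(g\sbullet r)=\chi(g)\Bigl(g\sbullet\frac{dr}{dt}\Bigr),\qquad
\frac{dr}{dt}\equiv r\sum_{h=1}^n\varepsilon_h(r)t^{h-1}\pmod{t^n}.$$
Moreover $(n+1)\chi(g)g^n=\chi(g^{n+1})=0$, and $g\sbullet r$ is a $D$-element. It follows that
$$(n+1)\,\varepsilon(g\sbullet r)=(n+1)\sum_{h=1}^nD^*\bigl(\chi(g)g^{h-1}\bigr)\,\varepsilon_h(r).$$
Use this for $r=E$ and for $r=\Psi(E)$. Since $\nabla$ is $A$-linear and $n+1$ is invertible in $R$, we obtain $\varepsilon(g\sbullet\Psi(E))=\nabla(\varepsilon(D))$. In other words, $g\sbullet\Psi(E)=\Psi(g\sbullet E)$. We conclude by Lemma \ref{lem:twist} and Corollary \ref{cor:factor}.
\end{proof}

\begin{nota}
We have avoided \cite[Theorem 1.5.2]{N4}, which writes the coefficients of $\varepsilon^j(\varphi\sbullet r)$ as $A$-linear combinations of those of the $\varepsilon^i(r)$. For finite co-ideals, brackets can also occur. Take $k=A=\QQ$ and $r=1+r_1s_1+r_2s_2$ modulo $\langle s_1,s_2\rangle^2$. Let $\varphi(s_1)=(t_1+t_2)t_3$ and $\varphi(s_2)=(t_1-t_2)t_4$, with all $t_i^2=0$. The coefficient of $t_1t_2t_3t_4$ in $\varepsilon^1(\varphi\sbullet r)$ is $[r_2,r_1]$. The main theorem of \cite{N4} remains true, as a special case of the next one.
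\end{nota}

\begin{thm}\label{thm:suff}
For all $k$ and $A$, the map $\kappa\otimes\QQ$ is an isomorphism. If $L$ is a $\QQ$-vector space, then $\kappa$ is an isomorphism of filtered $k$-algebras over $A$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:rational}, composition with $\kappa$ identifies the maps from $\UHS$ and from $\ULR$ into any $R$ which is a $\QQ$-algebra. This is the first assertion.

Assume that $L$ is a $\QQ$-vector space. Then $L_n=L$ for all $n$ by (\ref{eq:c}), so $\kappa$ is surjective by Corollary \ref{cor:gen}. The elements of its kernel are torsion, and they annihilate $1\in A$ by \ref{num:env}. For injectivity it is therefore enough to show that the annihilator of $1$ in $\ULR$ is torsion-free.

Let $S=\bigoplus_{n\ge0}A\otimes L^{\otimes n}$, with tensor products over $\ZZ$, be the smash product in which $\delta a=a\delta+\delta(a)$. It acts on $A$, and the annihilator of $1$ is $S_+=\bigoplus_{n\ge1}A\otimes L^{\otimes n}$, a $\QQ$-vector space. We have $\ULR=S/J$, where $J$ is the two-sided ideal generated by the elements
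$$a\otimes\delta-1\otimes a\delta,\qquad 1\otimes(\delta\otimes\delta'-\delta'\otimes\delta-[\delta,\delta']).$$
The ideal $J$ acts trivially on $A$, so $J\subset S_+$. It is divisible, because its generators are additive in $\delta$. Hence $S_+/J$ is a $\QQ$-vector space, and $\kappa$ is bijective.

Since $L_n=L$ for all $n$, \cite[Proposition 3.4.4]{N2} gives a graded surjection from the divided power algebra $\Gamma_AL$ onto $\gr\UHS$, sending $\delta$ to the symbol of $\kappa(\sigma(\delta))$. Here $\Gamma_AL$ is generated in degree one, since $\gamma_n(n!\,\eta)=(n!)^{n-1}\eta^n$. So $\gr\kappa$ is surjective and $\kappa^{-1}$ is filtered.
\end{proof}

\subsection{The $p$-curvature of a HS-module}

If $c\in A$ satisfies $pc=0$, then $c\delta^p$ is a derivation for every $\delta\in L$. The next proof adapts the construction of the $p$-operation on the Lie algebra of a group scheme \cite[II, \S7]{DG}.

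\begin{prop}\label{prop:pcurv}
Suppose that $\nabla$ is induced by a HS-structure $\Psi$. If $c\in A$ and $pc=0$, then $\nabla(c\delta^p)=c\nabla(\delta)^p$ for all $\delta\in L$.
\end{prop}

\begin{proof}
Put $u=(p-1)!$, $\eta=u\delta$ and $E=\sum_{i<p}(u^i/i!)\delta^it^i\in\HS_k(A;p-1)$. For $b\in A$ and $1\le j\le p$, work modulo $s_1^2,\dots,s_j^2$. Let $e_i$ be the elementary symmetric functions of $bs_1,s_2,\dots,s_j$, and put $g=e_1$, so that $g^i=i!\,e_i$. Define
$$\Pi(X)=(1+bXs_1)(1+Xs_2)\cdots(1+Xs_j)=\sum_{i\le j}e_iX^i .$$
By (i) and (iii), $\Psi(\Pi(\eta))=\Pi(\nabla(\eta))$.

For $b=1$ and $j<p$ we have $g\sbullet E=\Pi(\eta)$. Applying $\Psi$ and taking top coefficients gives $j!\,\Psi(E)_j=\nabla(\eta)^j$.

For $b=c$ and $j=p$ we have $g^p=0$, and therefore
\begin{align*}
\Pi(\eta)&=(g\sbullet E)\,(\Id+c\eta^ps_1\cdots s_p),\\
\Pi(\nabla(\eta))&=(g\sbullet\Psi(E))\,(1+c\nabla(\eta)^ps_1\cdots s_p).
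\end{align*}
Applying $\Psi$ to the first line yields $\nabla(c\eta^p)=c\nabla(\eta)^p$. So $\nabla(c\delta^p)-c\nabla(\delta)^p$ is killed by $u^p$. It is also killed by $p$, hence it is zero.
\end{proof}

When $pA=0$, we say as usual that $\nabla$ has {\em zero $p$-curvature} if $\nabla(\delta^p)=\nabla(\delta)^p$ for all $\delta\in L$.

\begin{thm}\label{thm:charp}
Assume that $pA=0$ and $L_p=0$. Then each LR-admissible map $\nabla:L\to R$ of zero $p$-curvature is induced by exactly one HS-structure. Consequently $\kappa$ induces an isomorphism
$$\ULR/\langle\sigma(\delta)^p-\sigma(\delta^p)\mid\delta\in L\rangle\xrightarrow{\ \sim\ }\UHS .$$
\end{thm}

\begin{proof}
The map $\kappa$ is surjective by Corollary \ref{cor:gen}, which gives uniqueness. In view of Proposition \ref{prop:pcurv}, only existence remains.

Write $\exp_p(X)=\sum_{i<p}X^it^i/i!$, modulo $t^p$. By Corollary \ref{cor:factor}, each $D\in\HS_k(A;\Delta)$ is a product $\prod_j\bfs^{\alpha_j}\sbullet\exp_p(\delta_j)$ with $\bfs^{p\alpha_j}=0$. We set
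$$\Psi(D)=\prod_j\bfs^{\alpha_j}\sbullet\exp_p(\nabla(\delta_j)).$$

First, we check that this is well defined. Let $\mathfrak u$ be the restricted enveloping algebra of $L$ over $\FF_p$. It maps to $\End_k(A)$ and to $R$, and its primitive elements are exactly the elements of $L$ \cite[\S5.5]{Mo}. Each factorization of $D$ gives a group-like lift of $D$ in $\U(\mathfrak u;\Delta)$. The quotient $w$ of two such lifts is group-like and maps to $\Id$. If $w\neq1$, a non-zero coefficient of least positive degree is primitive and acts by zero on $A$, which is impossible. So the lifts agree.

It follows that $\Psi$ satisfies (i), and that it commutes with substitution maps sending the variables to monomials.

Second, we have
$$\exp_p(X)^*\,Y\exp_p(X)=\sum_{i<p}\frac{(-\operatorname{ad}X)^i(Y)}{i!}\,t^i,\qquad
\varepsilon^i(\bfs^\alpha\sbullet\exp_p(X))=\alpha_i\bfs^\alpha X .$$
So (\ref{eq:ad}) and (\ref{eq:compat}) hold for each factor. They then hold for all $D$, by (\ref{eq:cocycle}). In particular $\Psi$ satisfies (ii).

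By Lemma \ref{lem:twist}, it remains to prove that
$$\Psi(g\sbullet\exp_p(\delta))=g\sbullet\exp_p(\nabla(\delta))\quad\text{whenever }g=\sum c_\beta\bfs^\beta\text{ and }g^p=0 .$$
If $\bfs^{p\beta}\ne0$, then $c_\beta^p=0$, and $(c_\beta t)\sbullet\exp_p(\delta)$ is a $p$-integral of $c_\beta\delta$. Hence $c_\beta\delta=0$ and $c_\beta\nabla(\delta)=0$, and we may delete this term from $g$ without changing either side. After these deletions, $g$ is the image of $\sum c_\beta u_\beta\in A[\bfu]/\langle u_\beta^p\rangle$ under $u_\beta\mapsto\bfs^\beta$. So we may assume that $\Delta=\{0,\dots,p-1\}^d$. Then each $r\in\U(R;\Delta)$ is determined by the $\varepsilon^i(r)$, by \ref{num:eps}.

Put $D=g\sbullet\exp_p(\delta)$, $X=\nabla(\delta)$ and $r=g\sbullet\exp_p(X)$. Using $(p-1)!=-1$ and $g^{p-1}r=g^{p-1}$, we find
$$\chi^i(r)=\chi^i(g)\,rX+\chi^i(g)g^{p-1}\,rX^p .$$
Since $r$ is a $D$-element, this gives
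$$\varepsilon^i(r)=D^*\bigl(\chi^i(g)\bigr)X+D^*\bigl(\chi^i(g)g^{p-1}\bigr)X^p .$$
The same formula holds for $\varepsilon^i(D)$, with $\delta$ in place of $X$. As $X^p=\nabla(\delta^p)$, we get $\varepsilon^i(r)=\nabla(\varepsilon^i(D))=\varepsilon^i(\Psi(D))$ for all $i$. Thus $r=\Psi(D)$.
\end{proof}

\begin{exam}
Let $k=\FF_p(a,b)$ and $A=k[x,y]/\langle x^p+ay^p-b\rangle$, a localization of $\FF_p[a,x,y]$. The module $L$ is free of rank two. Each $\delta\in L_p$ satisfies $\delta(x)^p+a\,\delta(y)^p=0$, and $a$ is not a $p$-th power in the fraction field. So $L_p=0$ and Theorem \ref{thm:charp} applies.
\end{exam}

\subsection{HS-modules which are not determined by their connection}

\begin{defi}
We say that $A/k$ has the {\em recovery property} if two left HS-module structures on an $A$-module are equal whenever they induce the same connection.
\end{defi}

This property clearly holds if $\kappa$ is surjective.

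For an $A$-module $M$, let $\F(M)$ be the group of rules $\Phi$ which assign to each $D\in\HS_k(A;\Delta)$, for all $\Delta$, a series $\Phi(D)\in M[[\bfs]]_\Delta$, in such a way that $\Phi(\varphi\sbullet D)=\varphi\sbullet\Phi(D)$ for all substitution maps $\varphi$. For $E\in\HS_k(A;\Omega)$ put
$$D\boxtimes E=\sum D_\alpha E_\beta\,\bfs^\alpha\bft^\beta\in\HS_k(A;\Delta\times\Omega).$$

\begin{lemma}\label{lem:F}
The formulas
$$(a\Phi)(D)=D(a)\Phi(D),\qquad\sum_{\beta\in\Omega}\bigl(\Psi(E)_\beta\Phi\bigr)(D)\,\bft^\beta=\Phi(D\boxtimes E)$$
make $\F(M)$ a left HS-module.
\end{lemma}

\begin{proof}
Substitutions in the variables $\bfs$ alone show that $a\Phi$ and $\Psi(E)_\beta\Phi$ belong to $\F(M)$. The substitution $\bft\mapsto0$ gives $\Psi(E)_0=\Id$. The substitution $\bft'\mapsto\bft$ sends $D\boxtimes E\boxtimes E'$ to $D\boxtimes(EE')$, which gives (i). The identity $(D\boxtimes E)(a)=\sum D(E_\beta(a))\bft^\beta$ gives (ii), and also the $k$-linearity of the $\Psi(E)_\beta$.

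For (iii), let $\psi$ be a substitution map with $\psi(\bft^\beta)=\sum c_{\beta\gamma}\bfu^\gamma$. Its base change along the ring map $D:A\to A[[\bfs]]_\Delta$ is a substitution map $\psi'$ which fixes $\bfs$ and sends $\bft^\beta$ to $\sum D(c_{\beta\gamma})\bfu^\gamma$. We have $D\boxtimes(\psi\sbullet E)=\psi'\sbullet(D\boxtimes E)$. Applying $\Phi$ gives $\Psi(\psi\sbullet E)_\gamma\Phi=\sum_\beta c_{\beta\gamma}\Psi(E)_\beta\Phi$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $K$ be a commutative $A$-algebra with $pK=0$. Let $\Phi\in\F(K)$ be such that every $\Phi(D)$ is a $p$-th power. If $A/k$ has the recovery property, then every $\Phi(D)$ is a constant series.
\end{lemma}

\begin{proof}
A $p$-th power has no term linear in $t$. Applied to $\Phi(D\boxtimes(\Id+\delta t))$, this shows that $\nabla(\delta)\Phi=0$ for all $\delta$. So the $A$-linear automorphism $h(a,\Phi')=(a,\Phi'+a\Phi)$ of the HS-module $A\oplus\F(K)$ commutes with the connection.

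Conjugating the HS-structure by $h$ gives another one with the same connection. Hence $h$ commutes with all the $\Psi(E)_\beta$. Evaluating at $(1,0)$, we get $\Psi(E)_\beta\Phi=0$ for $\beta\neq0$. The value of $\Psi(E)_\beta\Phi$ at $\Id\in\HS_k(A;\{0\})$ is the coefficient of $\bft^\beta$ in $\Phi(E)$.
\end{proof}

In the next two statements, $\OO$ is a discrete valuation ring of characteristic $0$ whose residue field $K$ has characteristic $p$. We denote by $\pi$ a uniformizer and by $v$ the valuation with $v(\pi)=1$.

\begin{lemma}\label{lem:decay}
Let $r$ be a power of $p$, and let $g\in\OO[[\bft]]_\Omega$ satisfy $g^r=0$. If $r^j\beta\in\Omega$, then $v(g_\beta)\ge j$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. The coefficient of $\bft^{r\beta}$ in $g^r$ is $g_\beta^r+pP$, where $P$ is an integral form of degree $r$ in the $g_\gamma$ with $\gamma\le r\beta$. These $\gamma$ satisfy $r^{j-1}\gamma\in\Omega$. So $r\,v(g_\beta)\ge v(p)+r(j-1)$, whence $v(g_\beta)>j-1$.
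\end{proof}

Let $T\subset A$ be the ideal generated by the $D_\alpha(x)$, for all HS-derivations $D$, all $\alpha\neq0$ and all $x\in A$.

\begin{prop}\label{prop:exotic}
Suppose that there are a ring map $A\to\OO$ and a non-zero $A$-linear map $\lambda:T\to\OO$. Then $A/k$ does not have the recovery property.
\end{prop}

\begin{proof}
Consider the non-decreasing sequence
$$w_n=\min\bigl\{v(\lambda(D_\alpha(x)))\ \big|\ x\in A,\ D\in\HS_k(A;\Delta),\ \alpha\ne0,\ n\alpha\in\Delta\bigr\},$$
where $\Delta$ also varies. We claim that it is bounded. Since $\chi(D)=(\chi(D)D^*)D$, each $|\alpha|D_\alpha(x)$ is a sum of values of derivations. So $\lambda(\delta(y))\neq0$ for some $\delta\in L$ and $y\in A$. Taking for $c$ in (\ref{eq:c}) the product of the primes $\le n$, we get $w_n\le v(p)+v(\lambda(\delta(y)))$.

Hence there are an integer $w\geq0$ and a power $r>1$ of $p$ such that $w_n=w$ for all $n\ge r$. Put $q=r^{w+1}$, and fix an $x\in A$ at which the minimum $w_q=w$ is attained. Define
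$$Z(D)=\sum_{\alpha\ne0,\ r\alpha\in\Delta}\bigl(\pi^{-w}\lambda(D_\alpha(x))\bmod\pi\bigr)\,\bfs^\alpha\in K[[\bfs]]_\Delta,\qquad\Phi(D)=Z(D)^q .$$
By the choice of $x$, some $\Phi(D)$ is not constant. By Lemma \ref{lem:test}, it is enough to show that $\Phi\in\F(K)$.

Let $\varphi:A[[\bfs]]_\Delta\to A[[\bft]]_\Omega$ be a substitution map, with $\varphi(\bfs^\alpha)=\sum c_{\alpha\beta}\bft^\beta$. Let $\beta\neq0$ satisfy $q\beta\in\Omega$. Then
$$\lambda\bigl((\varphi\sbullet D)_\beta(x)\bigr)=\sum_{\alpha\neq0}c_{\alpha\beta}\,\lambda(D_\alpha(x)).$$
If $r\alpha\notin\Delta$, then $\varphi(\bfs^\alpha)^r=0$, and by Lemma \ref{lem:decay} the image of $c_{\alpha\beta}$ lies in $\pi^{w+1}\OO$. So $Z(\varphi\sbullet D)$ and $\varphi\sbullet Z(D)$ have the same coefficient at every $\beta$ with $q\beta\in\Omega$. These coefficients determine the $q$-th power of a series in $K[[\bft]]_\Omega$. Since $\varphi\sbullet(-)$ is a ring map on $K[[\bfs]]_\Delta$, we conclude that $\Phi(\varphi\sbullet D)=\varphi\sbullet\Phi(D)$.
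\end{proof}

\begin{cor}\label{cor:split}
If $A$ is noetherian and $A/k$ has the recovery property, then $L=L^0\oplus L_{\tors}$, where $L^0$ is a $\QQ$-vector space.
\end{cor}

\begin{proof}
Put $T'=T/T_{\tors}$, and suppose that $T'\neq pT'$ for some $p$. Choose $\fp$ in the support of $T'/pT'$, and $\fq\subset\fp$ minimal in the support of $T'$. As $\fq$ is associated to $T'$, the fraction field $F$ of $A/\fq$ has characteristic $0$.

The noetherian local domain $(A/\fq)_\fp$ has $p$ in its maximal ideal, and it is dominated by a discrete valuation ring $\OO$ of $F$ \cite[7.1.7]{EGA}. Since $F\otimes_AT\neq0$, there is a non-zero $A$-linear map $T\to F$. As $T$ is finitely generated, a non-zero multiple of this map takes values in $\OO$. This contradicts Proposition \ref{prop:exotic}.

So $T'$ is a $\QQ$-vector space. Let $N>0$ be an integer killing $T_{\tors}$. Then $T=NT\oplus T_{\tors}$ with $NT\simeq T'$, and
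$$L=\Der_k(A,T)=\Der_k(A,NT)\oplus\Der_k(A,T_{\tors})$$
is the required decomposition.
\end{proof}

\subsection{Necessary and sufficient conditions}

\begin{thm}\label{thm:recovery}
Assume that $A$ is noetherian and has no non-zero nilpotent torsion element. The following properties are equivalent:
\begin{enumerate}
\item[(a)] $L_p=pL_p$ for every prime $p$.
\item[(b)] $\kappa$ is surjective.
\item[(c)] $A/k$ has the recovery property.
\end{enumerate}
If $A$ is torsion-free, they hold if and only if $L$ is a $\QQ$-vector space.
\end{thm}

\begin{proof}
We know that (a)$\Rightarrow$(b)$\Rightarrow$(c). Assume (c). Lemma \ref{lem:test}, with $K=A/pA$ and $\Phi(D)=D(x)^p$, gives
\begin{equation}\label{eq:frob}
\delta(x)^p\in pA\quad\text{for all }\delta\in L_p,\ x\in A .
\end{equation}
If moreover $p\delta=0$, then $\delta(x)^{p+1}=0$, and so $\delta(x)=0$ by hypothesis. Hence $L_p$ has no $p$-torsion, and its torsion subgroup is $p$-divisible. In Corollary \ref{cor:split} we have $L^0\subset L_p$, by (\ref{eq:c}). Thus $L_p=L^0\oplus(L_p)_{\tors}$ is $p$-divisible.

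The last assertion follows from Corollary \ref{cor:split} and Theorem \ref{thm:suff}.
\end{proof}

\begin{cor}\label{cor:charp}
Let $A$ be any reduced $k$-algebra with $pA=0$. The following properties are equivalent:
\begin{enumerate}
\item[(a)] $L_p=0$.
\item[(b)] HS-modules over $A/k$ coincide with the modules endowed with an integrable connection of zero $p$-curvature.
\item[(c)] $A/k$ has the recovery property.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:charp} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. The proof of (\ref{eq:frob}) used no hypothesis on $A$, so (c)$\Rightarrow$(a).
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be noetherian.
\begin{enumerate}
\item[(1)] If $\kappa$ is bijective, then $L$ is the direct sum of a $\QQ$-vector space and of $L_{\tors}$, and the derivations in $L_{\tors}$ take only nilpotent values.
\item[(2)] Assume that $A_\fp$ contains a field for every associated prime $\fp$ of $A$. Then the following properties are equivalent:
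\begin{enumerate}
\item[(a)] $\Der_k(A)$ is a $\QQ$-vector space.
\item[(b)] $\kappa$ is an isomorphism of filtered $k$-algebras over $A$.
\item[(c)] $\kappa$ is bijective.
\item[(d)] The forgetful functor from left (resp.\ right) HS-modules to left (resp.\ right) integrable connections is an equivalence.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
(1) The decomposition is Corollary \ref{cor:split}. As $\kappa$ is bijective, Proposition \ref{prop:pcurv} applies to every LR-admissible map. For $x\in A$, one such map is
$$\delta\in L\longmapsto\delta+\delta(x)z\in\End_k(A)[z].$$
Comparing the coefficients of $z^p$ gives
\begin{equation}\label{eq:nil}
c\,\delta(x)^p=0\quad\text{for all }\delta\in L\text{ and }x,c\in A\text{ with }pc=0 .
\end{equation}
Let $y=\delta(x)$, and suppose that $Ny^m=0$ for an integer $N$ divisible by $p$. Taking $c=(N/p)y^m$, we get $(N/p)y^{m+p}=0$. By induction on $N$, every torsion value $y$ is nilpotent.

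(2) Theorem \ref{thm:suff} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear. The functor in (d) is restriction of scalars along $\kappa$. If it is an equivalence, the unit of its adjunction with extension of scalars is bijective. On the module $\ULR$ this unit is $\kappa$, so (d)$\Rightarrow$(c).

Assume (c). By (1), it remains to exclude a non-zero derivation killed by a prime $p$. Suppose there is one. Then the ideal $I$ generated by the values of all derivations contains some $y\neq0$ with $py=0$. Let $\fp$ be an associated prime of $Ay$, hence of $A$, and let $K$ be its residue field. We have $p\in\fp$ and $I_\fp\neq0$. Since $A_\fp$ contains a field, $pc=0$ for some $c\notin\fp$. So $I\subset\fp$ by (\ref{eq:nil}).

The formula $[\delta,a\delta']=a[\delta,\delta']+\delta(a)\delta'$ now shows that the bracket induces an $A$-bilinear bracket on $L/\fp L$. Thus $\mathfrak g=K\otimes_AL$ is a Lie algebra over $K$, and $\delta\mapsto1\otimes\delta$ is a LR-admissible map into its enveloping algebra over $K$. By Proposition \ref{prop:pcurv}, $c(1\otimes\delta)^p\in\mathfrak g$. The Poincar\'e--Birkhoff--Witt theorem forces $1\otimes\delta=0$, so $\mathfrak g=0$.

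The ideal $I$ is a quotient of a direct sum of copies of $L$. Hence $K\otimes_AI=0$, and $I_\fp=0$ by Nakayama's lemma. This is a contradiction.
\end{proof}

\begin{cor}
If $A$ is a noetherian domain, then HS-modules and integrable connections over $A/k$ coincide if and only if $\QQ\subset A$ or $\Der_k(A)=0$.
\end{cor}

\begin{proof}
If $L$ is a non-zero $\QQ$-vector space, then the non-zero ideal $I$ above satisfies $I=pI$ for every $p$. So every $p$ is a unit in $A$, by Nakayama's lemma. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{A non-noetherian counterexample}

Let $V$ be a valuation ring of an algebraic extension of $\QQ$, with valuation $v$ such that $v(p)=1$. Let $A$ be the localization of $V[x_0,x_1,\dots]$ at the prime ideal generated by the maximal ideal of $V$. It is the ring of the Gauss valuation, which we also denote by $v$. Put
$$k=V[\,x_i^p-px_{i+1}\mid i\ge0\,]\subset A .$$
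Then $L=A\partial$, where $\partial(x_0)=1$ and $\partial(x_{i+1})=x_i^{p-1}\partial(x_i)$.

The powers of $\sigma(\partial)$ span $\ULR$ over $A$. Evaluating on the powers of $x_0$ shows that the $\partial^n$ are linearly independent over $A$. So $\ULR$ embeds in $\End_k(A)$, and $\kappa$ is injective.

\begin{lemma}\label{lem:pd}
Let $D\in\HS_k(A;\Delta)$ and $\xi=D(x_0)-x_0$. Then $\xi^n/n!\in A[[\bfs]]_\Delta$ for all $n$.
\end{lemma}

\begin{proof}
Consider the ring $C=\bigoplus_nA\,X^n/n!\subset A[1/p][X]$ and its ideal $C_+$ of polynomials without constant term. We have $f^p\in pC_+$ for $f\in C_+$. So the formulas
$$f_0=X,\qquad f_{i+1}=\bigl((x_i+f_i)^p-x_i^p\bigr)/p$$
define elements of $C_+$. The polynomial $f_i$ has degree $p^i$ and leading coefficient $p^{-(p^i-1)/(p-1)}$.

If $n=\sum n_ip^i$ in base $p$, then $\prod f_i^{n_i}$ has degree $n$ and leading coefficient $p^{-v(n!)}$. So these products form an $A$-basis of $C$. Finally, since $D$ fixes $k$, we have $f_i(\xi)=D(x_i)-x_i\in A[[\bfs]]_\Delta$.
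\end{proof}

\begin{thm}\label{thm:val}
If the fraction field of $V$ is $\overline\QQ$, then $\kappa$ is bijective, although $L\simeq A$ is not $p$-divisible.
\end{thm}

\begin{proof}
The other primes are invertible in $A$. By Proposition \ref{prop:theta}, it is enough to prove that $\theta_q=0$ for $q=p^e>1$. By Lemma \ref{lem:pd},
\begin{equation}\label{eq:val}
a\partial\in L_q\ \Longrightarrow\ v(a)\ge v(q!)/q=p^{-1}+\dots+p^{-e}.
\end{equation}
Choose $b\in V$ with $v(b)=\sum_{j=1}^{e-1}p^{-j}$. Then $b^i/i!\in V$ for $i<q$, and so $E=\sum_{i<q}(b^i/i!)\partial^it^i$ belongs to $\HS_k(A;q-1)$.

Let $\tau=(p-1,1)$ and $\Delta=\{\beta\in\N^2\mid\beta\le q\tau\}$. For $\rho\in V$ put $g=s_1^p+\rho\,\bfs^\tau+s_2^p$. The only element of $\Delta$ of degree $pq$ is $q\tau$. Hence $g^q=P(\rho)\,\bfs^{q\tau}$, where
$$P(\rho)=\sum_{j=0}^{q/p}\binom q{pj}\binom{pj}j\rho^{\,q-pj}.$$
This polynomial is Eisenstein at $p$: we have $p\mid\binom{pj}j$ for $j\ge1$, and the constant term $\binom q{q/p}$ has valuation $1$. Let $\rho$ be a root of $P$. Then $v(\rho)=1/q$ and $g^q=0$.

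So $D=g\sbullet E$ is defined, and $\Upsilon(D)=g\sbullet\Upsilon(E)$ has coefficients in $B_{q-1}$. Factor $D$ by Corollary \ref{cor:factor}, with $\ell=p$. If $|\alpha|\ge p$ and $\alpha\neq\tau$, then $m(\alpha)<q$, and $\Upsilon$ sends the corresponding factor into the group $\U(B_{q-1};\Delta)$. The same therefore holds for the remaining factor $\bfs^\tau\sbullet E^\tau$.

Since $E^\tau$ is a $q$-integral of $D_\tau=\rho b\partial$, we obtain $\theta_q(\rho b\partial)=0$. By (\ref{eq:val}), $\rho b\partial$ generates $L_q$. Hence $\theta_q=0$.
\end{proof}

\begin{nota}\label{rem:dvr}
Take instead $V=\ZZ_{(p)}$. Then $A$ is a discrete valuation ring, and by Theorem \ref{thm:recovery} the map $\kappa$ is not surjective and the recovery property fails.

On the other hand, Lemma \ref{lem:pd} gives $D=\sum_n(\xi^n/n!)\partial^n$ for every $D$, because both sides are HS-derivations over $k$ which agree on $x_0$. So $\UHS$ and $\ULR$ have the same image in $\End_k(A)$, and $\kappa$ has a left inverse. Thus every integrable connection underlies a HS-module structure. On a torsion-free module this structure is unique, by (\ref{eq:compat}).
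\end{nota}

\subsection{A noetherian counterexample}

Let $P$ be the $\FF_2$-vector space with basis $e_i,c_{ij},d_{ij}$, for $i=1,2$ and $j=0,1,2$. Put
$$k_0=\ZZ/4\oplus\FF_2w_1\oplus\FF_2w_2\oplus P,\qquad w_0=2\in\ZZ/4 .$$
Let $W$ be the span of $w_0,w_1,w_2$, and let $\fm=P\oplus W$. We make $k_0$ a commutative $\ZZ/4$-algebra by
$$e_i^2=w_i,\qquad c_{ij}e_i=w_j,\qquad c_{ij}d_{ij}=w_0,\qquad d_{ij}^2=w_1,$$
all other products of basis elements of $\fm$ being zero. Associativity holds because all triple products in $\fm$ vanish.

We have $2\fm=0$, and the squares of the elements of $\fm$ lie in the span of $w_1,w_2$. The common annihilator of the $d_{ij}$ is the ideal $\langle e_1,e_2\rangle=\FF_2e_1\oplus\FF_2e_2\oplus W$.

\begin{thm}\label{thm:four}
Let $A=k_0[x]$, and let $k\subset A$ be the $k_0$-subalgebra generated by $x^2$ and the $d_{ij}x$. Then $L\neq0$, $2L=0$, and $\kappa$ is bijective.
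\end{thm}

\begin{proof}
A bar denotes reduction to $\bar A=A/\fm A=\FF_2[x]$. A HS-derivation is given by a series $\xi=D(x)-x$ without constant term, subject to $d_{ij}\xi=0$ and $2x\xi+\xi^2=0$. The first conditions say that $\xi=e_1\xi_1+e_2\xi_2$, and then $\bar\xi_1,\bar\xi_2$ are determined by $D$. The last condition becomes $\bar\xi_1^2=\bar\xi_2^2=0$. In particular $L$ is generated by the commuting derivations $\delta_i=e_i\partial_x$.
\smallskip

First, we prove surjectivity. Let $n\ge2$. For $D\in\HS_k(A;n)$, the equations $\bar\xi_i^2=0$ force the linear terms of the $\bar\xi_i$ to vanish. So $L_n$ is contained in the module generated by the $w_j\partial_x=c_{1j}\delta_1$. Since $c_{1j}^2=0$, the derivation $c_{1j}\delta_1$ has the $n$-integral $(c_{1j}t)\sbullet E$, where $E=\Id+\delta_1t\in\HS_k(A;1)$. By (iii), $\theta_n(c_{1j}\delta_1)=0$. Hence $\theta_n=0$.
\smallskip

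Second, we construct a HS-structure on the commutative ring $R=\bar A[z_1,z_2]$ inducing $\delta_i\mapsto z_i$. If $f\in\bar A[[\bfs]]_\Delta$ satisfies $f^2=0$, then $f$ is supported on monomials of square zero. We put
$$\Exp(f,z)=\prod_\alpha(1+f_\alpha\bfs^\alpha z)=\sum_n\gamma_n(f)z^n .$$
The map $f\mapsto\Exp(f,z)$ turns sums into products.

Let $\tilde f\in\ZZ[x][[\bfs]]_\Delta$ be any lift of $f$ supported on monomials of square zero. Then $\gamma_n(f)$ is the reduction of $\tilde f^n/n!$. As $(2n)!/(2^nn!)$ and $2n+1$ are odd, it follows that
\begin{equation}\label{eq:gamma}
\gamma_{2n}(f)=\gamma_n(\gamma_2(f)),\qquad\gamma_{2n+1}(f)=f\gamma_{2n}(f).
\end{equation}

Set $\Psi(D)=\Exp(\bar\xi_1,z_1)\Exp(\bar\xi_2,z_2)$. Every $D$ is the identity modulo $\fm$. This gives (ii). It also shows that the $\bar\xi_i$ are additive in $D$, which gives (i).

For (iii) we need $\Exp(\varphi\sbullet f,z)=\varphi\sbullet\Exp(f,z)$ for each substitution map $\varphi$ over $A$. We may assume that $f=\bar a\bfs^\alpha$ with $\bfs^{2\alpha}=0$. Then $g=\varphi(a\bfs^\alpha)$ has square zero in $A[[\bft]]_\Omega$. Write $g=g'+g''$, where $g'$ is the image of a lift of $\bar g$ as above, so that $g''$ has coefficients in $\fm A$. We get
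$$0=g^2=w_0\gamma_2(\bar g)+(g'')^2,$$
and the coefficients of $(g'')^2$ lie in $w_1\bar A+w_2\bar A$. Hence $\gamma_2(\bar g)=0$. By (\ref{eq:gamma}), $\Exp(\bar g,z)=1+\bar gz$, as required.
\smallskip

Finally, we prove injectivity. Put $Z_i=\sigma(\delta_i)$. For $\{i,i'\}=\{1,2\}$ we have in $\ULR$
$$\sigma(w_j\partial_x)Z_i=c_{i'j}Z_{i'}Z_i=c_{i'j}Z_iZ_{i'}=0 .$$
Since $\fm\delta_i\subset W\partial_x$, we deduce that $\fm Z^\mu=0$ for all $\mu\in\N^2$ with $|\mu|\ge2$.

Write an element of $\ker\kappa$ as $u=a+\sigma(\delta)+\sum_{|\mu|\ge2}f_\mu Z^\mu$, with $a,f_\mu\in A$. By the second step, $u$ maps to zero in $R$. So all the $f_\mu$ lie in $\fm A$, and $u=a+\sigma(\delta)$. As $u$ also maps to zero in $\End_k(A)$, we conclude that $u=0$.
\end{proof}

\end{document}
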